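\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\l{\lambda}
\def\a{\alpha}
\def\b{\beta}
\def\no{\noindent}
\def\gfd{{\rm gfd}}
\def\Lie{{\rm Lie}}
\def\pf{{\it Proof. }$\;\;$}
\def\hal{\unskip\nobreak\hfil\penalty50\hskip10pt\hbox{}\nobreak
\hfill\vrule height 5pt width 6pt depth 1pt\par\vskip 2mm}

\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Homogeneous spaces of reductive groups with good filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that restriction from a reductive group $G$ to a connected reductive subgroup $H$ preserves good filtrations if and only if $k[G/H]$ has a good filtration, and that finite good filtration dimension of $k[G/H]$ is already enough. We then decide which subsystem subgroups have this property, in every characteristic.
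\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive algebraic group over an algebraically closed field $k$ of characteristic $p>0$. A connected reductive subgroup $H$ is called a {\it Donkin subgroup} of $G$ if every $G$-module with a good filtration also has a good filtration as an $H$-module. Levi subgroups have this property \cite{Do, Ma}. So do the fixed point subgroups of graph automorphisms, and of involutions when $p\ne 2$, as conjectured by Brundan \cite{Br} and proved in \cite{Br, vdK}.

We deal with two questions about these subgroups. If $H$ is a Donkin subgroup, then the coordinate ring $k[G/H]$ has a good filtration, and the first question is whether the converse holds. The second, studied by Hague and McNinch \cite{HM}, is for which primes a given subsystem subgroup is a Donkin subgroup. Our main result answers the first.

\begin{theorem}\label{main}
Let $H$ be a connected reductive subgroup of $G$. The following are equivalent.
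\begin{itemize}
\item[{\rm (i)}] $H$ is a Donkin subgroup of $G$.
\item[{\rm (ii)}] The $G$-module $k[G/H]$ has a good filtration.
\item[{\rm (iii)}] The $G$-module $k[G/H]$ has finite good filtration dimension.
\item[{\rm (iv)}] There are an affine $G$-variety $X$, with $k[X]$ of finite good filtration dimension, and a point $x\in X$ with closed orbit, such that $H=(G_x)^0$.
\end{itemize}
\end{theorem}

\no {\bf Remarks } (1) Good filtration dimension is defined at the end of this section. By the theorem, that of $k[G/H]$ is always $0$ or $\infty$.
\begin{itemize}
\item[(2)] Condition (ii) says that $H^i(H,V)=0$ for all $i>0$ and all $G$-modules $V$ with a good filtration. Fargues and Scholze proved this vanishing for certain fixed point subgroups in the first version of \cite[\S VIII.5]{FS}, and described it there as apparently weaker than (i). In later versions they obtain (i) for the fixed points of a finite soluble group of order prime to $p$, by an argument adapted to that case.
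\item[(3)] The proof combines the cohomological finite generation theorem of Touz\'e and van der Kallen \cite{TvdK} with an inequality of Mazorchuk and Ovsienko \cite{MO}. It involves no case analysis.
\end{itemize}

The same proof shows that the Donkin property descends to any intermediate subgroup, and does not depend on the isogeny type.

\begin{coroll}\label{descent}
Let $H$ be a connected reductive subgroup of $G$.
\begin{itemize}
\item[{\rm (i)}] If $H$ is a Donkin subgroup of $G$, then it is a Donkin subgroup of every connected reductive group $M$ with $H\le M\le G$.
\item[{\rm (ii)}] Let $\pi:\tilde G\to G'$ be the simply connected cover, and $\tilde H=\pi^{-1}(H')^0$. Then $H$ is a Donkin subgroup of $G$ if and only if $\tilde H$ is a Donkin subgroup of $\tilde G$.
\end{itemize}
\end{coroll}

The second question has the following answer. By a {\it subsystem subgroup} we mean a connected reductive subgroup normalized by a maximal torus.

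\begin{theorem}\label{sub}
Let $H$ be a subsystem subgroup of $G$, and let $\Psi\subseteq\Phi$ be the root systems of $H$ and $G$. Then $H$ is a Donkin subgroup of $G$ if and only if $\Z\Phi^\vee/\Z\Psi^\vee$ has no element of order $p$.
\end{theorem}

\no {\bf Remarks } (1) Table \ref{tab} in Section \ref{tabs} gives the result for the subgroups obtained by deleting one node of the extended Dynkin diagram.
\begin{itemize}
\item[(2)] For a subgroup in the table, and $p$ not dividing the coefficient of the deleted node, the Donkin property is known from \cite{Br, vdK, HM, FS}. A few further pairs, such as $C_aC_{n-a}<C_n$ with $p=2$, go back to \cite{Br}. The theorem settles the remaining primes. (The pair $A_1\tilde A_1<G_2$ is listed in \cite[2.4]{AH} with no condition on $p$. It is used there only in good characteristic, and $p=2$ must be excluded.)
\item[(3)] We make no attempt to list the Donkin subgroups that are not subsystem subgroups.
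\end{itemize}

Our approach to Theorem \ref{sub} shares an ingredient with the classification by Liebeck and Thomas \cite{LT} of finite subgroups with irreducible centralizers. (A subgroup is {\it $G$-irreducible} if it lies in no proper parabolic subgroup.) Their starting point is that an element of a simple adjoint group with irreducible connected centralizer has order prime to $p$, and that this order is a coefficient of the highest root. They then descend through successive centralizers of such elements and of graph automorphisms. We descend through maximal subsystem subgroups, which are often centralizers of such elements. An element of this kind has a closed conjugacy class, so Theorem \ref{main} applies to it. When the coefficient is $p$ there is no such element, and a copy of the group scheme $\mu_p$ takes its place. This $\mu_p$ obstructs the Donkin property, except in four families where a graph automorphism provides a substitute for the missing element. In simply laced types the obstruction is the only one for any irreducible centralizer.

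\begin{propn}\label{scheme}
Let $G$ be simple and adjoint, of type $A$, $D$ or $E$. Let $F$ be a finite subgroup scheme of $G$ such that $H=C_G(F)^0$ is $G$-irreducible. Then $H$ is a Donkin subgroup of $G$ if and only if $F$ is reduced, that is, one of the finite groups classified in {\rm \cite{LT}}.
\end{propn}

Finally, the next two results are known, by \cite{vdK, FS} and \cite{AH} respectively. Van der Kallen \cite[\S 6]{vdK} asked for a case-free proof of Brundan's conjecture, which is contained in (i), and Achar and Hardesty \cite[1.3]{AH} asked for one of (ii). Theorem \ref{main} provides both.

\begin{propn}\label{uniform}
Let $G$ be semisimple and simply connected.
\begin{itemize}
\item[{\rm (i)}] If an automorphism $\sigma$ of $G$ stabilizes a Borel subgroup and a maximal torus of it, then $C_G(\sigma)^0$ is a Donkin subgroup.
\item[{\rm (ii)}] If $G$ is simple and $p$ is good, then the connected reductive part of the centralizer of any nilpotent element of $\Lie(G)$ is a Donkin subgroup.
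\end{itemize}
\end{propn}

\no {\bf Notation } Subgroups, stabilizers and centralizers carry their reduced structure unless we call them schemes. We write $H^0$ for the identity component of $H$ and $H'$ for its derived group. Modules are rational and of at most countable dimension. For a dominant weight $\l$, the induced module is $\nabla_G(\l)$ and its character is $\chi(\l)$. A $G$-module is {\it good} if it has an ascending exhaustive filtration by induced modules. A finite-dimensional module is {\it tilting} if it and its dual are good. The {\it good filtration dimension} of a nonzero module $V$ is
\[
\gfd_G(V)=\sup\{\,i \mid H^i(G,V\otimes\nabla_G(\l))\ne 0\hbox{ for some }\l\,\}.
\]
We put $R_G=k[G/U]=\bigoplus_\l\nabla_G(\l)$, where $U$ is a maximal unipotent subgroup. This is a finitely generated $G$-algebra \cite[9.4]{Gro}. All algebras on which groups act are commutative.

If $\Phi$ is irreducible, with simple roots $\a_i$ and highest root $\theta$, we write $\theta=\sum m_i\a_i$ and $\theta^\vee=\sum m_i^\vee\a_i^\vee$. We let $\Phi_i$ be the set of roots whose $\a_i$-coefficient is divisible by $m_i$. A tilde, as in $\tilde A_1$, marks a factor consisting of short roots.

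\section{Preliminaries}

We begin with the standard facts on good filtrations that we use.

\begin{prop}\label{basic}
\begin{itemize}
\item[{\rm (i)}] A nonzero module $V$ is good if and only if $\gfd_G(V)=0$. If $V$ is good and finite-dimensional, then $\dim V^G$ is the coefficient of $\chi(0)$ in its character.
\item[{\rm (ii)}] $\gfd_G(V\otimes V')\le \gfd_G(V)+\gfd_G(V')$. In particular, tensor products of good modules are good.
\item[{\rm (iii)}] Levi subgroups are Donkin subgroups.
\item[{\rm (iv)}] A $G$-module is good if and only if its restriction to $G'$ is good, and the same holds for its pull-back along a central isogeny. Every induced $G'$-module is the restriction of an induced $G$-module.
\item[{\rm (v)}] $k[G]$ is a good $G\times G$-module. Hence $k[G^n]$ is good for the action of $G$ by simultaneous conjugation.
\item[{\rm (vi)}] If $H\le G$ is reductive, then $G/H$ is affine, and $H^i(H,V)\cong H^i(G,V\otimes k[G/H])$ for every $G$-module $V$.
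\end{itemize}
\end{prop}

\pf For (i) see \cite[II.4.16]{Jan} and \cite{Fr}. Parts (ii) and (iii) are the theorems of Donkin and Mathieu \cite{Do, Ma}, together with \cite[3.4]{FP}. For (iv) see \cite[Chapter 3]{Do}, and for (v) see \cite[II.4.20]{Jan}. Part (vi) follows from \cite{Ri} and \cite[I.4.6, I.4.8, I.5.13]{Jan}. \hal

The next result is a well known consequence of cohomological finite generation; compare \cite{SvdK}.

\begin{prop}\label{cfg}
Let $H$ be a connected reductive group and $A$ a finitely generated $H$-algebra. Let $N$ be a finitely generated $A$-module with a compatible action of $H$. If $H^i(H,A)=0$ for all large $i$, then $H^i(H,N)=0$ for all large $i$.
\end{prop}

\pf By \cite[Theorem 1.1]{TvdK}, the cohomology ring of $H$ with coefficients in any finitely generated $H$-algebra is finitely generated. Apply this to $A\oplus N$, with $N^2=0$. As $H^*(H,N)$ is an ideal of square zero, it is a finitely generated module over $H^*(H,A)$. \hal

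For a connected reductive group $H$, let $\tau$ be a Chevalley involution, that is, an involutory automorphism inverting a maximal torus. Write $V^\tau$ for the twist of an $H$-module $V$ by $\tau$. Twisting permutes the induced modules, so it preserves $\gfd_H$. For a tilting module $E$ we have $E^\tau\cong E^*$, since the two are tilting with the same character.

The following inequality is due to Mazorchuk and Ovsienko \cite{MO}, in the setting of algebras with a duality. We include a proof.

\begin{prop}\label{mo}
Let $V$ be a nonzero finite-dimensional $H$-module. Then $\gfd_H(V)$ is finite, and
\[
\gfd_H(V\otimes V^\tau)\ge 2\,\gfd_H(V).
\]
\end{prop}

\pf In the bounded derived category, $V$ is isomorphic to a bounded complex $C$ of tilting modules (see \cite{Gru}). Choose $C$ of least total dimension, and let $e$ be the largest degree with $C^e\ne0$. Good modules have no higher cohomology, so $\gfd_H(V)\le e$. For the same reason, $H^*(H,V\otimes V^\tau)$ is the cohomology of the complex $(C\otimes C^\tau)^H$. It is enough to show that this is nonzero in its top degree $2e$.

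Let $E$ be an indecomposable summand of $C^e$, and let $\delta:C^{e-1}\to E$ be the differential followed by the projection. Then $\delta$ is not a split surjection, since otherwise we could remove a contractible summand from $C$. Projection gives a surjection
\[
(C^e\otimes (C^e)^\tau)^H\longrightarrow (E\otimes E^\tau)^H\cong{\rm End}_H(E).
\]
The coboundaries coming from $C^{e-1}\otimes(C^e)^\tau$ map to endomorphisms of $E$ that factor through $\delta$. Those coming from $C^e\otimes(C^{e-1})^\tau$ map to the transposes of endomorphisms of $E^*\cong E^\tau$ that factor through the twist of $\delta$. None of these endomorphisms is invertible, so all lie in the radical of the local ring ${\rm End}_H(E)$. Hence $H^{2e}(H,V\otimes V^\tau)\ne0$. \hal

\begin{prop}\label{closed}
If a point $x$ of an affine $G$-variety is fixed by a maximal torus $T$, then its orbit is closed.
\end{prop}

\pf Let $B=UT$ be a Borel subgroup. Then $Bx=Ux$ is closed, as is every orbit of a unipotent group on an affine variety. Since $G/B$ is complete, $Gx$ is closed. \hal

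The last result of this section is the theorem of Borel and de Siebenthal \cite{BdS}, with the index added.

\begin{prop}\label{bds}
Let $\Phi$ be irreducible. Up to the action of the Weyl group, the maximal proper closed subsystems of the same rank as $\Phi$ are the $\Phi_i$ with $m_i$ prime. For any $i$ with $m_i>1$, the group $\Z\Phi^\vee/\Z\Phi_i^\vee$ is cyclic of order $m_i^\vee=m_i|\a_i|^2/|\theta|^2$.
\end{prop}

\pf The first statement is in \cite{BdS}. The second holds because $-\theta$ and the $\a_j$ with $j\ne i$ form a base of $\Phi_i$. \hal

\section{Proof of Theorem \ref{main}}

The proof has two steps. Finite generation gives a uniform bound on the good filtration dimension, over $H$, of all good $G$-modules. Taking tensor powers then forces the bound to be zero. We start with the second step.

\begin{lem}\label{power}
Let $V$ be a nonzero finite-dimensional $H$-module. If $\gfd_H(V^{\otimes n})$ is bounded independently of $n$, then $V$ is good.
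\end{lem}

\pf Let $d=\gfd_H(V)$ and $N=V\otimes V^\tau$. By Proposition \ref{mo}, $\gfd_H(N)\ge 2d$. Every tensor power of $N$ is isomorphic to its own twist by $\tau$. So repeated use of Proposition \ref{mo} gives $\gfd_H(N^{\otimes n})\ge 2nd$ whenever $n$ is a power of $2$. On the other hand, Proposition \ref{basic}(ii) gives
\[
\gfd_H(N^{\otimes n})\le \gfd_H(V^{\otimes n})+\gfd_H((V^{\otimes n})^\tau)=2\,\gfd_H(V^{\otimes n}).
\]
Hence $nd$ is bounded, and $d=0$. \hal

\begin{lem}\label{finite}
Let $M$ be a connected reductive subgroup of $G$. Then there are a finitely generated good $G$-algebra $A_M$ and an $M$-equivariant algebra homomorphism $A_M\to R_M$ making $R_M$ a finitely generated $A_M$-module.
\end{lem}

\pf Choose maximal tori $S\le T$ of $M$ and $G$. Fix a positive definite rational form on the cocharacters of $T$ that is invariant under the Weyl group. Its restriction to the cocharacters of $S$ is invariant under the Weyl group of $M$, because each element of $N_M(S)$ acts on $S$ as some element of $N_G(T)$ does. Use these forms to identify rational characters with rational cocharacters.

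Let $\mu$ be a dominant weight of $M$. Some positive multiple $m\mu$ corresponds to a cocharacter $\phi$ of $S$ which, as a cocharacter of $T$, corresponds to a character $\nu$ of $T$. Then $\nu$ restricts to $m\mu$ on $S$. Let $P$ be the parabolic subgroup of $G$ whose roots are the $\a$ with $\langle\a,\phi\rangle\le0$. Then $Q=P\cap M$ is the parabolic subgroup of $M$ defined by $\phi$ in the same way.

The character $\nu$ extends to $P$ and defines an ample line bundle $\mathcal L$ on $G/P$ \cite[II.4.4]{Jan}. Its pull-back to $M/Q$ is the line bundle defined by $m\mu$. The morphism $M/Q\to G/P$ is injective and projective, hence finite. Therefore
\[
\bigoplus_{n\ge0}\nabla_M(nm\mu)=\bigoplus_{n\ge0}H^0(M/Q,\mathcal L^n)
\]
is a finitely generated module over the finitely generated algebra
\[
A(\mu)=\bigoplus_{n\ge0}H^0(G/P,\mathcal L^n)=\bigoplus_{n\ge0}\nabla_G(n\nu^+),
\]
where $\nu^+$ is the dominant conjugate of $\nu$. The $m$th power of any element of $\nabla_M(\mu)$ lies in the first of these rings. So every element of $\nabla_M(\mu)\subseteq R_M$ is integral over the image of $A(\mu)$.

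Now $R_M$ is generated by finitely many summands $\nabla_M(\mu_1),\dots,\nabla_M(\mu_r)$. Put $A_M=A(\mu_1)\otimes\cdots\otimes A(\mu_r)$. This is good by Proposition \ref{basic}(ii). The algebra $R_M$ is finitely generated and integral over the image of $A_M$, so it is finite over $A_M$. \hal

\begin{lem}\label{key}
Let $H\le M\le G$ be connected reductive groups, and suppose $\gfd_G(k[G/H])$ is finite. Then $H$ is a Donkin subgroup of $M$.
\end{lem}

\pf Let $A=A_M\otimes A_H$, with the factors given by Lemma \ref{finite}. This is a finitely generated good $G$-algebra. By Proposition \ref{basic}(ii) and (vi),
\[
H^i(H,A)=H^i(G,A\otimes k[G/H])=0\quad\hbox{for } i>\gfd_G(k[G/H]).
\]
The algebra $R_M\otimes R_H$ is a finitely generated $A$-module with a compatible action of $H$. So Proposition \ref{cfg} gives an integer $D$ such that $H^i(H,R_M\otimes R_H)=0$ for $i>D$. In other words, $\gfd_H(\nabla_M(\l))\le D$ for every dominant weight $\l$ of $M$. It follows that $\gfd_H(V)\le D$ for every nonzero good $M$-module $V$.

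Let $V=\nabla_M(\l)$. All the tensor powers of $V$ are good $M$-modules, so $\gfd_H(V^{\otimes n})\le D$ for all $n$. By Lemma \ref{power}, $V$ is a good $H$-module. \hal

We can now prove the theorem. If (i) holds, then $H^i(H,\nabla_G(\l))=0$ for all $i>0$ and all $\l$. This gives (ii), by Proposition \ref{basic}(i) and (vi). If (ii) holds, then (iv) holds with $X=G/H$.

Suppose (iv) holds. The morphism $G/H\to Gx$ is an equivariant surjection of homogeneous spaces with finite fibres. It is finite over a dense open set, and hence finite. As $Gx$ is closed, $k[G/H]$ is a finitely generated $k[X]$-module. The algebra $k[X]\otimes R_G$ has no $G$-cohomology in large degrees. By Proposition \ref{cfg} the same is true of $k[G/H]\otimes R_G$, which is (iii).

Finally, (iii) implies (i) by Lemma \ref{key} with $M=G$. This completes the proof of Theorem \ref{main}.

\vspace{4mm}
\no {\it Proof of Corollary \ref{descent}.}$\;\;$ Part (i) follows from Theorem \ref{main} and Lemma \ref{key}.

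For (ii), note that $\tilde H\to H'$ is a central isogeny. If $\tilde H$ is a Donkin subgroup of $\tilde G$, then $H$ is a Donkin subgroup of $G$ by Proposition \ref{basic}(iv). Conversely, suppose $H$ is a Donkin subgroup, and let $V=\nabla_{\tilde G}(\l)$. The kernel scheme of $\pi$ acts on $V$ by a character of finite order $m$. So $V^{\otimes m}$ is a good $G'$-module, and by Proposition \ref{basic}(iv) it is good for $\tilde H$. Hence, for all $n$,
\[
\gfd_{\tilde H}(V^{\otimes n})\le\max_{0\le s<m}\gfd_{\tilde H}(V^{\otimes s}).
\]
By Lemma \ref{power}, $V$ is good for $\tilde H$. \hal

\section{Proof of Theorem \ref{sub}}

Let $T$ be a maximal torus normalizing $H$. The Donkin property depends only on $H'$, by Proposition \ref{basic}(iv). In view of this and Corollary \ref{descent}(ii), we may assume that $G$ is semisimple and simply connected, and that $H=\langle T,U_\a \mid \a\in\Psi\rangle$. The cocharacter group of $T$ is then $\Z\Phi^\vee$. Put
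\[
\Pi=\Z\Phi^\vee/\Z\Psi^\vee.
\]

\subsection{The case where $\Psi$ is not closed}

\begin{lem}\label{notclosed}
If $\Psi$ is not closed in $\Phi$, then $\Pi$ has an element of order $p$ and $H$ is not a Donkin subgroup.
\end{lem}

\pf Choose $\a,\b\in\Psi$ with $\a+\b\in\Phi\setminus\Psi$. Let $\Phi_0$ and $\Psi_0$ be the intersections of $\Phi$ and $\Psi$ with $\Q\a+\Q\b$. Let $L$ and $H_0$ be the corresponding Levi subgroups of $G$ and $H$ containing $T$.

Then $\Psi_0$ is a non-closed subsystem of rank $2$ in a root system of rank $2$. So $\Phi_0$ has type $B_2$ or $G_2$, and $\Psi_0$ is its set of short roots. Since $H_0$ contains no long root subgroup of $L$, the Chevalley commutator relations force $p=2$ in the first case and $p=3$ in the second. In both cases $\Z\Phi_0^\vee/\Z\Psi_0^\vee$ has order $p$. A base of $\Psi_0$ extends to a base of $\Psi$, so $\Q\Psi_0^\vee\cap\Z\Psi^\vee=\Z\Psi_0^\vee$. Thus this group of order $p$ embeds in $\Pi$.

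Suppose $H$ is a Donkin subgroup of $G$. Then so is $H_0$, and by Corollary \ref{descent}(i), $H_0$ is a Donkin subgroup of $L$. Consider the induced $L$-module whose highest weight is the highest short root of $\Phi_0$. Its weights are the elements of $\Psi_0$ and $0$, each with multiplicity one. Its character for $H_0$ is therefore $\sum_j\chi(\theta_j)-\chi(0)$, where the $\theta_j$ are the highest roots of the components of $\Psi_0$. A good module cannot have a negative coefficient in its character, so this is a contradiction. \hal

From now on $\Psi$ is closed, so that $\Phi\cap\Z\Psi=\Psi$.

\subsection{The case where $\Pi$ has an element of order $p$}

\begin{lem}\label{nec}
If $\Pi$ has an element of order $p$, then $H$ is not a Donkin subgroup.
\end{lem}

\pf Suppose $H$ is a Donkin subgroup. As $G$ is simply connected, the Lie algebra of each simple factor is generated as a module by a highest root vector, and so is a Weyl module. Hence $\Lie(G)^*$ is a good $G$-module.

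Let $Z$ be the centre of $H$, taken as a group scheme. It is diagonalizable, with character group $X(T)/\Z\Psi$. Its weight spaces on $\Lie(G)$ are $H$-submodules, and the zero weight space is $\Lie(H)$, since $\Phi\cap\Z\Psi=\Psi$. So $\Lie(H)^*$ is a direct summand of $\Lie(G)^*$, and is a good $H$-module. Its character is $\sum_j\chi(\theta_j)+z\chi(0)$, where the $\theta_j$ are the highest roots of the components of $\Psi$ and $z=\dim_\Q(\Pi\otimes\Q)$. By Proposition \ref{basic}(i),
\[
\dim\,(\Lie(H)^*)^H=z.
\]

Now let $I$ be the image in $\Lie(H)$ of the Lie algebra of the simply connected cover of $H'$. This is an $H$-submodule. It is spanned by the root spaces for $\Psi$ and the differentials of the coroots in $\Psi^\vee$. So $\Lie(H)/I\cong\Pi\otimes k$. All the weights of this module are zero, so $H$ acts trivially on it. Therefore
\[
\dim\,(\Lie(H)^*)^H\ge\dim(\Pi\otimes k)>z,
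\]
where the strict inequality holds because $\Pi$ has $p$-torsion. This is a contradiction. \hal

\subsection{The case where $\Pi$ has no element of order $p$}

We show by induction on $\dim G$ that $H$ is a Donkin subgroup. We may assume that $H\ne G$.

\begin{lem}\label{red}
It is enough to treat the case where $G$ is simple and $\Psi=\Phi_i$, with $m_i$ prime and $m_i^\vee$ not divisible by $p$.
\end{lem}

\pf Let $L\ge H$ be the Levi subgroup with root system $\Phi\cap\Q\Psi$. The group attached to the pair $H\le L$ in place of $\Pi$ is a subgroup of $\Pi$. So if $L\ne G$, then $H$ is a Donkin subgroup of $L$ by induction, and hence of $G$. We may therefore suppose that $L=G$. Then $H$ is $G$-irreducible, and $\Pi$ is finite of order prime to $p$.

Choose a maximal proper closed subsystem $\Sigma$ containing $\Psi$, and let $M\ge H$ be the corresponding subgroup. Both $\Z\Sigma^\vee/\Z\Psi^\vee$ and $\Z\Phi^\vee/\Z\Sigma^\vee$ have order prime to $p$. By induction $H$ is a Donkin subgroup of $M$, so we may replace $H$ by $M$. Now $H$ contains all but one of the simple factors of $G$, and these can be discarded. The conclusion follows from Proposition \ref{bds}. \hal

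Assume now that $G$ and $\Psi$ are as in Lemma \ref{red}.

\begin{lem}\label{notp}
If $m_i\ne p$, then $H$ is a Donkin subgroup.
\end{lem}

\pf Choose $s\in T$ such that $\a_i(s)$ has order $m_i$ and $\a_j(s)=1$ for $j\ne i$. Then $C_G(s)^0=H$. The conjugacy class of $s$ is closed, and $k[G]$ is good under conjugation. So Theorem \ref{main}(iv) holds with $X=G$. \hal

If $m_i=p$, there is no such element $s$ in $G$. We find one in a larger group.

\begin{lem}\label{isp}
If $m_i=p$, then $H$ is a Donkin subgroup.
\end{lem}

\pf Since $m_i^\vee$ divides $m_i$ and is prime to $p$, we have $m_i^\vee=1$. So $\a_i$ is short and $|\theta|^2/|\a_i|^2=p$. Hence $G=C_{\hat G}(\sigma)$, where $\sigma$ is a standard graph automorphism of order $p$ of a simply connected group $\hat G$, as follows:
\[
\begin{array}{cccc}
\hline
p & G & H & \hat G\\
\hline
2 & B_n & D_n & D_{n+1}\\
2 & C_n & C_aC_{n-a} & A_{2n-1}\\
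2 & F_4 & B_4 & E_6\\
3 & G_2 & A_2 & D_4\\
\hline
\end{array}
\]
Let $\hat T\ge T$ be the $\sigma$-stable maximal torus of $\hat G$. The roots of $G$ are the restrictions to $T$ of the roots of $\hat G$. Each root subgroup $U_\a$ of $G$ is embedded diagonally in the product of the commuting root subgroups of $\hat G$ lying over $\a$.

There are $p$ simple roots $\b_1,\dots,\b_p$ of $\hat G$ over $\a_i$, and $\sigma$ permutes them transitively. The highest root of $\hat G$ is fixed by $\sigma$ and restricts to $\theta$. So its coefficient at each $\b_j$ is $m_i/p=1$. It follows that the coefficients of $\b_1,\dots,\b_p$ in any positive root of $\hat G$ lie in $\{0,1\}$.

Choose $z_1,\dots,z_p\in k^*\setminus\{1\}$ with product $1$. As $p\le3$, no proper non-empty subset of the $z_j$ has product $1$. Let $s\in\hat T$ satisfy $\b_j(s)=z_j$ for all $j$, and $\b(s)=1$ for the other simple roots $\b$. A positive root of $\hat G$ is trivial on $s$ exactly when its coefficients at the $\b_j$ are all $0$ or all $1$. This happens exactly when its restriction to $T$ lies in $\Phi_i$. Thus $U_\a$ centralizes $s$ if and only if $\a\in\Phi_i$. Since $T$ centralizes $s$, we conclude that $C_G(s)^0=H$.

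Let $G$ act on $X=\hat G$ by conjugation. The orbit of $s$ is closed, by Proposition \ref{closed}. The module $k[\hat G]$ is good for $\hat G$. It is therefore good for $G$, which is a Donkin subgroup of $\hat G$ by \cite{vdK} (or by Proposition \ref{uniform}(i), whose proof does not use this section). So Theorem \ref{main}(iv) holds. \hal

This completes the proof of Theorem \ref{sub}.

\section{Proofs of Propositions \ref{scheme} and \ref{uniform}}

\no {\it Proof of Proposition \ref{scheme}.}$\;\;$ By \cite[2.1]{LTe}, $H$ is semisimple and $C_G(H)$ is finite.

Suppose $F$ is reduced. Then its order is prime to $p$, by \cite[Theorem 1 and Proposition 4.1]{LT}. So $F$ is linearly reductive, and a tuple listing its elements has a closed orbit in $G^{|F|}$ under simultaneous conjugation \cite[2.6, 3.7]{BMR}. The connected stabilizer of this tuple is $H$. Hence $H$ is a Donkin subgroup, by Proposition \ref{basic}(v) and Theorem \ref{main}.

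Conversely, suppose $H$ is a Donkin subgroup. As $G$ is adjoint and simply laced, $\Lie(G)$ is dual to the Lie algebra of the simply connected cover. So $\Lie(G)=\nabla_G(\theta)$, and therefore $H^1(H,\Lie(G))=0$.

Let $C$ be the centralizer scheme of $H$ in $G$. We claim that $C$ is smooth. Let $A'\to A$ be a surjection of finite-dimensional local $k$-algebras whose kernel $J$ is annihilated by the maximal ideal. Lift an element of $C(A)$ to $g\in G(A')$. Then $h\mapsto ghg^{-1}h^{-1}$ is a rational $1$-cocycle of $H$ with values in $\Lie(G)\otimes J$. It is a coboundary, so $g$ can be corrected to a lift lying in $C(A')$. This proves the claim.

Thus $C$ is finite and smooth, and its subgroup scheme $F$ is reduced. \hal

\no {\it Proof of Proposition \ref{uniform}.}$\;\;$ (i) Let $G$ act on $X=G$ by $g\cdot x=gx\sigma(g)^{-1}$. By Proposition \ref{basic}(ii) and (v), $k[X]$ is good. The stabilizer of $1$ is $C_G(\sigma)$. The orbit of $1$ is closed, since $\sigma$ is quasi-semisimple \cite[II.1.15]{Sp}. Now apply Theorem \ref{main}.

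(ii) Let $e\ne0$ be nilpotent, with associated cocharacter $\phi$. Let $L$ be the centralizer of $\phi$ in $G$, and let $V$ be the weight space of weight $2$ for $\phi$ on $\Lie(G)$. By \cite[5.9--5.11]{Jan2}, the reductive part of $C_G(e)$ is $C_L(e)$, and the orbit $X=Le$ is open in $V$.

The orbit $X$ is affine, because its stabilizer is reductive. So its complement in $V$ is the zero set of a semi-invariant $f$, and $k[X]=\bigcup_nf^{-n}k[V]$. As an $L$-module, $k[V]$ is a direct summand of $k[\Lie(G)]$, which is good for $G$ by \cite[4.4]{AJ}, and hence good for $L$. Thus $k[X]$ is a good $L$-module. By Theorem \ref{main}, $C_L(e)^0$ is a Donkin subgroup of $L$, and so of $G$. \hal

\section{Table of results}\label{tabs}

Table \ref{tab} lists the subsystem subgroups $H$ with root system $\Phi_i$, where $m_i>1$. By Theorem \ref{sub} and Proposition \ref{bds}, $H$ is a Donkin subgroup in every characteristic except those in the last column.

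\begin{table}[h]
\caption{Subsystem subgroups $H$ with root system $\Phi_i$} \label{tab}
\[
\begin{array}{|c|c|c|c|c|}
\hline
G & H & m_i & m_i^\vee & \hbox{excluded } p\\
\hline
B_n & D_n & 2 & 1 & \hbox{none}\\
 & D_aB_{n-a}\ (2\le a\le n-1) & 2 & 2 & 2\\
C_n & C_aC_{n-a}\ (1\le a\le n-1) & 2 & 1 & \hbox{none}\\
D_n & D_aD_{n-a}\ (2\le a\le n-2) & 2 & 2 & 2\\
\hline
E_8 & A_1E_7,\ D_8 & 2 & 2 & 2\\
 & A_2E_6,\ A_8 & 3 & 3 & 3\\
 & A_1A_7,\ A_3D_5 & 4 & 4 & 2\\
 & A_4^2 & 5 & 5 & 5\\
 & A_1A_2A_5 & 6 & 6 & 2,\,3\\
\hline
E_7 & A_1D_6,\ A_7 & 2 & 2 & 2\\
 & A_2A_5 & 3 & 3 & 3\\
 & A_1A_3^2 & 4 & 4 & 2\\
\hline
E_6 & A_1A_5 & 2 & 2 & 2\\
 & A_2^3 & 3 & 3 & 3\\
\hline
F_4 & B_4 & 2 & 1 & \hbox{none}\\
 & A_1C_3 & 2 & 2 & 2\\
 & A_2\tilde A_2 & 3 & 3 & 3\\
 & A_3\tilde A_1 & 4 & 2 & 2\\
\hline
G_2 & A_1\tilde A_1 & 2 & 2 & 2\\
 & A_2 & 3 & 1 & \hbox{none}\\
\hline
\end{array}
\]
\end{table}

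\end{document}
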